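\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bO}{\mathbb O}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}

\title{Balanced Twistings and the Abelian/Non-Abelian Correspondence for Quantum $K$-Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
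\maketitle

\begin{abstract}
Huq-Kuruvilla conjectured that the quantum $K$-ring and the $K$-theoretic Gromov--Witten invariants of a GIT quotient $V\sslash G$ are limits of Euler-twisted ones of the abelian quotient $V\sslash T$. We disprove both conjectures. They fail for every Grassmannian $\Gr(k,n)$ with $2\le k<n$.

We then correct the twisting by giving opposite roots inverse weights. With this change we prove the ring conjecture and the genus-zero correlator conjecture, with no mirror map, for a class of torus-equivariant quotients containing all quiver flag varieties. In genus one no type-I twisting works for any non-abelian $G$, and we prove an all-genus formula which uses Weyl group covers of the curve instead. The positive results are $S_n$-equivariant.
\end{abstract}

\section*{Introduction}

Let a connected reductive group $G$, with maximal torus $T$ and Weyl group $W$, act on a vector space $V$. The classical abelian/non-abelian correspondence computes the $K$-theory of $Z=V\sslash G$ from that of the toric variety $Y=V\sslash T$ (see \cite{ES,Martin} and \cite[\S6.1]{HK}). It provides a surjection $\phi:K(Y)^W\to K(Z)$ with
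$\chi_Z(\phi(a))=|W|^{-1}\chi_Y(a\Eu(\cR))$, where $\cR=\bigoplus_\alpha L_\alpha$ is the sum of the root line bundles.

Extending a cohomological conjecture of Bertram--Ciocan-Fontanine--Kim \cite{BCK}, Huq-Kuruvilla proposed a quantum version \cite[Conjectures 6.2 and 6.3]{HK}. Twist the theory of $Y$ by the Euler class of $\cR$, made invertible by a weight $\lambda$, and sum over the degrees lying above a given degree of $Z$. The conjectures are the following.
\begin{itemize}
\item[(C)] In every genus, a correlator of $Z$ is $|W|^{-1}$ times the limit as $\lambda\to1$ of the twisted correlator of $Y$ with $W$-invariant lifts as insertions.
\item[(R)] The map $\Phi_Q=\lim_{\lambda\to1}\phi$ is a surjective ring homomorphism $QK^{tw}(Y)^W\to QK(Z)$, at all corresponding inputs.
\end{itemize}
In \cite{HK,HK2}, (R) is stated as a theorem for Grassmannians and partial flag varieties. We show that neither conjecture holds (Theorems \ref{genusone}, \ref{notorus} and \ref{withtorus}).

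\begin{thm*}
For $\Gr(k,n)$ with $2\le k<n$, the small ring violates \textup{(R)} in degree one. Over the field of torus-equivariant parameters, \textup{(R)} and the genus-zero case of \textup{(C)} fail in degree two. In genus one, \textup{(C)} fails whenever $G\ne T$.
\end{thm*}

There are three separate obstructions. The first persists for any weights $\lambda_\alpha$ on the individual $L_\alpha$, so we must work equivariantly for a torus $A$ commuting with $G$. The second is proportional to $1+\lim(1-\lambda_\alpha)/(1-\lambda_{-\alpha})$. This suggests the \emph{balanced} weights $\lambda_\alpha=\xi^\alpha$, where $\xi$ lies in the maximal torus of the adjoint group.

Call the $A$-action \emph{regular} if $\phi(\Eu(\cR))$ is invertible after localization. \emph{Tame} actions (Definition \ref{tame}) are regular actions satisfying a further condition on $Y^A$. They include all actions with $Y^A$ finite, and the standard actions on partial flag and quiver flag varieties. Our main positive result is Theorem \ref{main}.

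\begin{thm*}
For a tame action and balanced weights, \textup{(R)} holds for the small, big and $S_n$-equivariant rings, and \textup{(C)} holds for all $S_n$-equivariant descendant invariants of genus zero. Here $W$ also acts on $\xi$, and the limit $\xi\to1$ is taken one factor of the adjoint group at a time.
\end{thm*}

The third obstruction persists for every type-I twisting. We avoid it by allowing monodromy in $W$ (Theorem \ref{allgenus}).

\begin{thm*}
For a regular action, every $S_n$-equivariant descendant invariant of $Z$, in every genus, is the Euler-twisted localization contribution of the $A$-fixed stable maps to $[Y/W]$ whose vertices and chain ends lie in the $G$-stable locus.
\end{thm*}

In $K$-theory, correspondences between values of $J$-functions were proved by Givental--Yan \cite{GY} for Grassmannians and by Yan \cite{Yan} for flags. For cohomology see \cite{CKS,CLS,CFKo}, and for quasimap $I$-functions see \cite{Webb,Wen}. Such statements allow a change of input between $Y$ and $Z$, whereas (C) and (R) do not. The closest antecedent of our method is Taipale's treatment of the cohomological genus-zero invariants of $\Gr(2,n)$ by graph sums \cite{Tai}. We use the localization recursion of Brown and Givental \cite{Brown,GivII}, with non-isolated orbits handled by unbroken chains as in \cite{OP,CFK,FL}. The use of anti-invariant classes goes back to \cite{ES,CKS}.

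We treat only linear $V$, and we do not know whether tameness can be weakened to regularity in the second theorem.

\section{Twisted Invariants of GIT Quotients}

\subsection{Basic setup}

Fix a character $\theta$ of $G$. We assume that $G$ and $T$ act freely on their $\theta$-semistable loci in $V$, and that $Z$ and $Y$ are nonempty and projective. The open set $Y^\circ=V^{ss}(G)/T\subset Y$ is a $G/T$-bundle $p:Y^\circ\to Z$ with relative tangent bundle $\cR$, and $p^*\phi(a)=a|_{Y^\circ}$. All $K$-groups and cohomology groups have rational coefficients. We use two classical facts \cite{ES,Martin}. First, $H^*(BT)\to H^*(Y)$ and $H^*(BG)\to H^*(Z)$ are surjective. Second, $H^*(Z)$ is isomorphic to the anti-invariant part of $H^*(Y)$.

Let $A$ be a torus, possibly trivial, acting linearly on $V$ and commuting with $G$. Let $\F$ be the fraction field of its representation ring. For $M=Y,Z$ we identify $K_A(M)\otimes\F$ with $K(M^A)\otimes\F$ by restriction.

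We record the degree of a curve by its pairing with the characters of $G$. Thus $Y_{g,n,d}$ is the finite union of the spaces of stable maps with degree above $d$, and the sum over degrees in (C) and (R) is built into the notation.

\subsection{Regular and tame actions}

Each component of $Y^A$ has the form $F=V^\sigma\sslash T$ for a homomorphism $\sigma:A\to T$, where $V^\sigma=\{v:av=\sigma(a)v\text{ for all }a\in A\}$. It is a smooth projective toric variety, and $K(F)$ is generated by the line bundles $L_\chi$ of characters of $T$. Let $\Sigma$ be the set of roots and put
\[
\Sigma(F)=\{\alpha\in\Sigma:\alpha\circ\sigma=1\}.
\]
These are the roots for which $A$ acts trivially on $L_\alpha|_F$. For such a root, the reflection $s_\alpha$ fixes $\sigma$ and so preserves $F$.

\begin{mydef}\label{tame}
A component $F$ is \emph{regular} if $\Sigma(F)=\emptyset$, and \emph{singular} otherwise. The action is \emph{regular} if every component meeting $Y^\circ$ is regular.

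Let $\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_m$ be a decomposition into mutually orthogonal root systems, with $m=1$ allowed. The \emph{level} of $F$ is the least $i$ with $\Sigma(F)\cap\Sigma_i\ne\emptyset$, or $m+1$ if $F$ is regular. The action is \emph{tame} if, for some such decomposition, $L_\alpha|_F$ is trivial whenever $F$ has level $i\le m$ and $\alpha\in\Sigma(F)\cap\Sigma_i$.
\end{mydef}

If $Y^A$ is finite, the action is tame with $m=1$.

\begin{lem}\label{fixed}
\hfill
\begin{enumerate}[(i)]
\item If $\alpha\in\Sigma(F)$ and $L_\alpha|_F$ is trivial, then $s_\alpha$ acts trivially on $K(F)$.
\item Tame actions are regular.
\item For a regular action, $(Y^\circ)^A$ is the union of the regular components, and it is a trivial $W$-cover of $Z^A$. Every anti-invariant class in $K(Y^A)$ vanishes on the singular components.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $s_\alpha L_\chi=L_\chi L_\alpha^{-\langle\chi,\alpha^\vee\rangle}$.

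For (ii), suppose that $F$ meets $Y^\circ$ and $\alpha\in\Sigma(F)$. The subgroup $G_\alpha\supset T$ with roots $\pm\alpha$ preserves $V^\sigma$. Hence $F$ contains a copy of $G_\alpha/T$, on which $c_1(L_\alpha)\ne0$. So no root of $\Sigma(F)$ is trivial on $F$, which contradicts tameness.

For (iii), $A$ acts on the fiber $G/T$ over a point of $Z^A$ through a subtorus of $G$. So it has a fixed point, and by regularity the subtorus has a maximal torus as its centralizer. The fixed points in the fiber therefore form one free $W$-orbit, and their homomorphisms $\sigma$ are distinct. Thus $(Y^\circ)^A\to Z^A$ is a trivial $W$-cover. In particular $(Y^\circ)^A$ is proper, hence a union of components.

The $W$-equivariant Euler characteristics of $Y$ and $Y^A$ agree, and there is no odd cohomology. So the sign representation occurs in $H^*(Y^A)$ with multiplicity $\dim H^*(Z)=\dim H^*(Z^A)$. This is already its multiplicity in $H^*((Y^\circ)^A)$, so the remaining components carry no anti-invariant class. They are singular, because a regular component has a free $W$-orbit, which would carry one.
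\end{proof}

\subsection{Twisted $J$-functions and products}

Write $\Eu(E)=\sum(-1)^j\wedge^jE^\vee$, and let $R\pi_*E$ be the index of a bundle $E$ along the universal curve. Given weights $\lambda_\alpha$, put
\[
\ell_\alpha=\lambda_\alpha^{-1}L_\alpha,\qquad
\Theta=\prod_{\alpha\in\Sigma}\Eu(R\pi_*\ell_\alpha),\qquad
c=\prod_{\alpha\in\Sigma}\Eu(\ell_\alpha).
\]
Twisted invariants of $Y$ are taken against $\cO^\vir\otimes\Theta$. On $Z$ we set $\Theta=c=1$. The twisting of \cite{HK} has all $\lambda_\alpha=\lambda$.

The \emph{balanced} twisting has $\lambda_\alpha=\xi^\alpha$, with $\xi$ in the adjoint torus $T_{ad}$. Then $\ell_{-\alpha}=\ell_\alpha^{-1}$. We let $W$ act on $Y$ and on $\xi$ simultaneously, so that $\Theta$ and $c$ are invariant.

We work coefficientwise with power series in $Q$ and auxiliary graded variables. The \emph{order} of a term is its $\theta$-degree plus its degree in those variables. The Adams operation $\Psi^r$ raises Novikov variables and torus characters to the $r$th power, and multiplies orders by $r$. For a Laurent polynomial $t(q)$ of positive order, set
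\[
\J_M(t)=1-q+t(q)+\frac1c\sum_{n,d}Q^d
\Bigl(\ev_{0*}\frac{\cO^\vir\,\Theta\prod_{j=1}^nt(L_j)}{1-qL_0}\Bigr)^{S_n},
\]
where the sum is over the stable spaces $M_{0,1+n,d}$. Here $L_j$ is the cotangent line, and $t(L_j)$ includes the pullback by $\ev_j$.

This function contains the mixed invariants of \cite[\S1.3]{HK}. Adding $xa$ to $t$, where $x$ is a new variable with $\Psi^rx=0$ for $r>1$, produces named (unpermuted) insertions of $a$. We write $\partial_a$ for the derivative at $x=0$. Variables $p_j$ with $\Psi^rp_j=p_{rj}$ recover the full $S_n$-modules. At a primary input $t$, which may have a named part, the quantum product of \cite[\S3]{HK} is determined by
\begin{equation}\label{product}
\mathsf G(a\star b)=\mathsf F(a,b),\qquad
\mathsf G(a)=\partial_a\J|_{q=0},\qquad
\mathsf F(a,b)=\partial_a\partial_b\J|_{q=0}.
\end{equation}
The operator $\mathsf G$ is the identity plus terms of positive order.

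\section{Localization}

\subsection{Vertices and chains}

We use virtual localization in $K$-theory \cite{Qu}, and write weights multiplicatively. On a fixed stack, a line bundle $L$ of fractional weight $w$ satisfies $(1-w^{-N}L^N)^N=0$ for sufficiently divisible $N$. Thus inverting an Euler class only requires inverting elements $1-w^N$ for the weights $w$ that occur. Likewise, a rational function of $L$ with invertible denominator can be replaced by a Laurent polynomial.

A node of an $A$-fixed stable map to $M$ is \emph{breaking} if its smoothing parameter has nontrivial weight. Such nodes persist in fixed families. Cutting at all of them leaves pieces of two kinds.
\begin{itemize}
\item A \emph{vertex} is a stable map to $M^A$.
\item A \emph{chain} is a string of covers of orbit closures. If the cotangent weight at its end $0$ is $w\ne1$, then the weight at its end $\infty$ is $w^{-1}$.
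\end{itemize}
A string cannot close up into a cycle, since the weight of the ample bundle $L_\theta$ is strictly monotone along it. Chains of weight $w$ with both ends marked form a union $\cC_w(M)$ of fixed components of the spaces $M_{0,2,d}$.

Let $\nu$ be the Euler class of the normal bundle of $M^A$. The normalization sequence gives the usual gluing rule. At a breaking node, the fixed locus and its virtual structure sheaf are obtained by fiber product over $M^A$. The class $\Theta/\Eu(N^\vir)$ equals the corresponding class of the cut curve times
\begin{equation}\label{node}
\frac{\nu}{c\,(1-L_+L_-)},
\end{equation}
where $L_\pm$ are the cotangent lines of the branches. Forgetting the marking at an end of a chain multiplies this class by $1-L$.

For a union $\mathcal M$ of fixed components with a marking $0$, write
\[
[\beta]_{\mathcal M}=\frac\nu c\sum_dQ^d\,
\ev_{0*}\frac{\cO^\vir_{\mathcal M_d}\,\Theta\,\beta}{\Eu(N^\vir)},
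\]
where $\ev_0$ maps to $M^A$. Sort the fixed maps contributing to $\J=\J_M(t)$ by the piece containing the marking $0$. The gluing rule gives
\begin{align}
\J&=1-q+t+\mathbf v+\mathbf e,\qquad \mathbf e=\sum_w\mathbf e_w,\label{rec1}\\
\mathbf v&=\sum_n\Bigl[\frac{\prod_{j=1}^n(t+\mathbf e)(L_j)}{1-qL_0}\Bigr]_{(M^A)_{0,1+n}/S_n},\label{rec2}\\
\mathbf e_w&=\Bigl[\frac{(\J-\mathbf e_w)(L_\infty)}{1-qL_0}\Bigr]_{\cC_w(M)}.\label{rec3}
\end{align}
Indeed, each other special point of a vertex is a marking or the start of a chain, and these points are unordered. The far end of a chain is unmarked, marked, attached to a vertex, or attached to a chain of weight different from $w$.

A term of $\mathbf v$ or $\mathbf e_w$ depends only on terms of $\mathbf v$ and the $\mathbf e_{w'}$ of smaller order. So the system has a unique solution. Its denominators involving $q$ do not involve the weights $\lambda_\alpha$.

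\subsection{The balanced twisting on a chain}

For the rest of this section the weights are balanced. Choose positive roots and put $\Delta=\prod_{\alpha>0}\Eu(\ell_\alpha)$, so that
\begin{equation}\label{square}
c=\Delta^2\prod_{\alpha>0}(-\ell_\alpha).
\end{equation}
The next lemma is a form of quantum Serre duality; compare \cite{GivXI} and \cite[Proposition 1.9]{HK}.

\begin{lem}\label{serre}
For a $T$-bundle on a family of strings of rational curves with end sections $0$ and $\infty$, we have $\Theta=U\,\Delta|_0\,\Delta|_\infty$, where $U$ is, up to sign, an equivariant line bundle. In particular, $\Theta$ is a Laurent polynomial in $\xi$.
\end{lem}

\begin{proof}
The residue at $0$ trivializes $\omega_\pi(0+\infty)$ equivariantly. Put $B_\alpha=R\pi_*(\ell_\alpha\otimes\omega_\pi)$. Then $R\pi_*\ell_\alpha=B_\alpha+\ell_\alpha|_0+\ell_\alpha|_\infty$, and $R\pi_*\ell_{-\alpha}=-B_\alpha^\vee$ by Serre duality. Finally, $\Eu(B)/\Eu(B^\vee)=(-1)^{\operatorname{rk}B}(\det B)^{-1}$.
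\end{proof}

\subsection{Comparison of chains}

Assume that the action is regular. By Lemma \ref{fixed}, we may identify classes on $Z^A$ with $W$-invariant classes on the regular components, extended by zero when needed. On such a component $N_{F/Y}=N_{F/Z}+\cR$, and $\cR$ has no trivial weight. Hence at $\xi=1$
\begin{equation}\label{vertices}
\text{the classes $\nu/c$, and $\Theta/\Eu(N^\vir)$ on vertices, are the same for $Y$ and $Z$.}
\end{equation}
Chains are more delicate. A chain in $Y$ with regular ends may pass through singular components, and the two spaces of chains need not be isomorphic. Their contributions nevertheless agree.

\begin{prop}\label{chains}
Suppose that the action is regular. For $i,j\in\mathbb Z$ and $\tau\in K(Z^A)$, we have, on the regular components and at $\xi=1$,
\[
\bigl[L_0^iL_\infty^j\ev_\infty^*\tau\bigr]_{\cC_w(Y)}
=\bigl[L_0^iL_\infty^j\ev_\infty^*\tau\bigr]_{\cC_w(Z)}.
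\]
\end{prop}

\begin{proof}
Fix $i$ and $w$, and put
\[
\mathsf K_M(\beta)=\Bigl[\frac{L_0^i\ev_\infty^*\beta}{1-qL_\infty}\Bigr]_{\cC_w(M)}.
\]
Call a pole along a component of $q^N=w^N$ a \emph{$w$-pole}. The matrix entries of $\mathsf K_M$ have only $w$-poles in $q$ and vanish at $q=\infty$. Their expansions at $q=0$ and $q=\infty$ give all powers of $L_\infty$. So it suffices to compare the operators $\mathsf K_M$. We show that both cancel the $w$-poles of the same functions.

\smallskip\noindent\emph{Cancellation of poles.}
Let $\mathbb P^1$ have fixed points $p_-,p_+$ under $\C^*$, with cotangent weight $q$ at $p_+$. Let $\mathcal Q$ be the space of quasimaps from $\mathbb P^1$ to $M$ relative to $p_+$ \cite[\S7.2]{CKM}, \cite[\S6]{Ok}. The domain is $\mathbb P^1$ with a possibly empty string of rational curves attached at $p_+$, and a marking $0$ at the far end. Base points avoid the nodes and the marking. In each degree, $\mathcal Q$ is a proper Deligne--Mumford stack with an $(A\times\C^*)$-equivariant perfect obstruction theory.

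A representation $\tau$ of $G\times A$ gives a bundle $\tau|_{p_-}$ on $\mathcal Q$. Let $\mathcal Q'$ be the part of the $(A\times\C^*)$-fixed locus where the string is empty, and put
\[
I_M^\tau=[\tau|_{p_-}]_{\mathcal Q'}=\tau+(\text{terms of positive $\theta$-degree}).
\]

Let $S\subset A\times\C^*$ be the codimension-one subtorus on which $q=w$. The quasimaps with no breaking node for $S$ form an open and closed substack $\mathcal U\subset\mathcal Q^S$. Consider its contribution to the $S$-localization of $L_0^i\,\tau|_{p_-}$, computed $(A\times\C^*)$-equivariantly. Since $\mathcal U$ is proper in each degree, the denominators are products of elements $1-\chi$ with $\chi|_S\ne1$. So this contribution has no $w$-pole.

Now localize $\mathcal U$ with respect to $A\times\C^*$. The string of a fixed point is either empty or a chain of weight $w$, attached to $p_+$ by its end $\infty$. It has no base points, because all its fixed points are special. The gluing rule therefore shows that
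\begin{equation}\label{nopole}
q^iI_M^\tau+\mathsf K_M(I_M^\tau)\quad\text{has no $w$-pole.}
\end{equation}
For $M=Y$, the class $\Theta$ on $\mathcal Q$ is a Laurent polynomial in $\xi$ by Lemma \ref{serre}. So \eqref{nopole} remains true at $\xi=1$ on the regular components.

\smallskip\noindent\emph{Singular ends do not contribute.}
By Lemma \ref{serre} and \eqref{square}, $\Delta I_Y^\tau$ is regular at $\xi=1$ on all of $Y^A$. Adjoin square roots of characters. Then $\Delta$ is a unit times the anti-invariant class $\prod_{\alpha>0}(\ell_\alpha^{1/2}-\ell_\alpha^{-1/2})$, while $I_Y^\tau$ is $W$-invariant. By Lemma \ref{fixed}(iii), $\Delta I_Y^\tau$ vanishes at $\xi=1$ on the singular components. By Lemma \ref{serre}, $\mathsf K_Y(\beta)$ involves $\beta$ only through $\Delta\beta$. Hence at $\xi=1$, on the regular components, only chains with both ends regular contribute to \eqref{nopole}.

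\smallskip\noindent\emph{The functions $I^\tau$ agree.}
Let $F=V^\sigma\sslash T$ be regular. Consider an $A$-fixed quasimap from $\mathbb P^1$ to $Z$ which sends $p_+$ into $p(F)$. The torus $A$ acts by automorphisms of its $G$-bundle, and by rigidity this action is conjugate to $\sigma$ in every fiber. The centralizer of $\sigma$ is $T$, so the frames in which the action equals $\sigma$ form a $T$-bundle. In these frames the section takes values in $V^\sigma$.

This construction works in families. It identifies the $A$-fixed loci for $Z$ and for $Y$ with the same space of quasimaps to $F$. The virtual tangent bundles $R\pi_*(V-\mathfrak g)$ and $R\pi_*(V-\mathfrak t)$ differ by $R\pi_*\cR$, which has no $A$-fixed part, and whose Euler class is $\Theta$ at $\xi=1$. Thus $I_Y^\tau=I_Z^\tau$ on $F$ at $\xi=1$.

\smallskip\noindent\emph{Conclusion.}
Let $\mathsf D=\mathsf K_Y|_{\xi=1}-\mathsf K_Z$, viewed as an operator on $K(Z^A)$. By the three steps above, $\mathsf D(I_Z^\tau)$ has no $w$-pole. Suppose that $\mathsf D_d$ is a nonzero coefficient of least $\theta$-degree. The coefficient of $Q^d$ in $\mathsf D(I_Z^\tau)$ is $\mathsf D_d(\tau)$. It has no poles in $q$ and vanishes at infinity, so it is zero. The classes $\tau$ span $K(Z^A)\otimes\F$, since restriction from $V$ to $V^{ss}(G)$ is surjective in equivariant algebraic $K$-theory. Hence $\mathsf D_d=0$, a contradiction.
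\end{proof}

\section{Quantum Abelian/Non-Abelian Correspondence}

\subsection{Genus zero}

Assume that the action is tame and the weights are balanced. The decomposition of $\Sigma$ gives $T_{ad}=T_1\times\dots\times T_m$ and $\xi=(\xi_1,\dots,\xi_m)$. Let $\F_i$ be the field of rational functions on $A\times T_i\times\dots\times T_m$, so that $\F_{m+1}=\F$. Let $\bO_i\subset\F_i$ be the local ring along $\xi_i=1$. It is a regular local ring with residue field $\F_{i+1}$. The Adams operations preserve it and commute with reduction.

\begin{mydef}
A $W$-invariant class $a\in K(Y^A)\otimes\F_1$ is \emph{admissible} if its restriction to each component $F$ can be reduced successively at $\xi_1=1,\dots,\xi_i=1$, where $i$ is the level of $F$, or $i=m$ if $F$ is regular. The resulting class on the regular components is denoted $\Phi_Q(a)\in K(Z^A)\otimes\F$.
\end{mydef}

We extend these notions coefficientwise to series, and write $\lim_{\xi\to1}$ for successive reduction at $\xi_1=1,\dots,\xi_m=1$. For $m=1$ this is an ordinary limit. Every class in $K_A(Y)^W$ is admissible, and on such classes $\Phi_Q=\phi$.

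\begin{thm}\label{main}
Suppose that the action is tame and the weights are balanced.
\begin{enumerate}[(i)]
\item If $t$ is admissible, then so is $\J_Y(t)$, and $\Phi_Q\J_Y(t)=\J_Z(\Phi_Qt)$.
\item For admissible descendant insertions $a_1,\dots,a_k,t$ and all $k,n,d$,
\[
\langle\Phi_Qa_1,\dots,\Phi_Qa_k;\Phi_Qt,\dots,\Phi_Qt\rangle^{S_n}_{0,k+n,d;Z}
=\frac1{|W|}\lim_{\xi\to1}\langle a_1,\dots,a_k;t,\dots,t\rangle^{S_n,tw}_{0,k+n,d;Y}.
\]
\item At every admissible primary input $t$, the admissible classes form a subring of $QK^{tw}(Y)^W$. The map $\Phi_Q$ is a surjective homomorphism from this subring to the localized equivariant ring $QK(Z)$ at the input $\Phi_Qt$.
\end{enumerate}
\end{thm}

\begin{proof}
For $1\le i\le m+1$, let $(\mathrm S_i)$ be the system \eqref{rec1}--\eqref{rec3} for $Y$ with two changes. Vertices and ends of chains must lie on components of level at least $i$, and we set $\xi_1=\dots=\xi_{i-1}=1$. The interior of a chain is unrestricted.

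This system is defined over $\F_i$. For chains this follows from Lemma \ref{serre}, and for $t$ from admissibility. For $1/c$ and for vertices it holds because the roots in $\Sigma_1,\dots,\Sigma_{i-1}$ have nontrivial $A$-weight on the allowed components. The system is $W$-equivariant, so its unique solution is $W$-invariant.

\smallskip\noindent\emph{The solution of $(\mathrm S_i)$ is defined over $\bO_i$, for $i\le m$.}
Let $F$ have level at least $i$. A root outside $\Sigma(F)\cap\Sigma_i$ has nontrivial weight on $F$ for $A\times T_{i+1}\times\dots\times T_m$. So its Euler classes on $F$ and on vertices over $F$ are invertible over $\bO_i$. For $\alpha\in\Sigma(F)\cap\Sigma_i$, the bundle $L_\alpha|_F$ is trivial, and in genus zero both Euler classes equal $1-\xi^\alpha$. Therefore $\Theta/c$ is defined over $\bO_i$ on vertices, and
\begin{equation}\label{walls}
\Delta|_F=(\text{unit})\cdot D_F,\qquad
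D_F=\prod_{\alpha\in\Sigma(F)\cap\Sigma_i,\ \alpha>0}(1-\xi^\alpha).
\end{equation}

We induct on the order. If the terms of smaller order are defined over $\bO_i$, then so is the next term of $\mathbf v$, by \eqref{rec2} and the stability of $\bO_i$ under Adams operations. By \eqref{rec3}, Lemma \ref{serre} and \eqref{square}, so is the next term of $\Delta\mathbf e_w$. Thus each scalar coefficient $f$ of this term of $\mathbf e_w|_F$ lies in $D_F^{-1}\bO_i$. The factors of $D_F$ are pairwise non-associate primes, so $f$ has at most a simple pole along each divisor $\xi^\alpha=1$.

By Lemma \ref{fixed}(i), $s_\alpha$ acts trivially on $K(F)$. The invariance of $\mathbf e_w$ then gives $f(s_\alpha\xi)=f(\xi)$. Hence $h=(1-\xi^\alpha)f$ satisfies
\[
h(s_\alpha\xi)=-\xi^{-\alpha}h(\xi).
\]
Since $s_\alpha$ fixes the divisor $\xi^\alpha=1$ pointwise, $h$ vanishes there. So $f$ has no pole along it, and $f\in\bO_i$.

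\smallskip\noindent\emph{Proof of (i).}
Set $\xi_i=1$ in $(\mathrm S_i)$ and restrict to components of level greater than $i$, where $c$ is invertible. A chain whose far end lies on a component $F$ of level $i$ carries the factor $\Delta|_F$, which vanishes by \eqref{walls}. All other factors are regular by the previous step. So these terms drop out, and we obtain the solution of $(\mathrm S_{i+1})$.

The solution of $(\mathrm S_1)$ is $\J_Y(t)$. It is therefore admissible, and $\Phi_Q\J_Y(t)$ solves $(\mathrm S_{m+1})$. By \eqref{vertices} and Proposition \ref{chains}, this last system, on $W$-invariant classes, is the one which determines $\J_Z(\Phi_Qt)$.

\smallskip\noindent\emph{Proof of (ii).}
For an admissible class $a$,
\[
\sum_{n,d}Q^d\Bigl\langle\frac a{1-qL};t,\dots,t\Bigr\rangle^{S_n,tw}_{0,1+n,d}
=\sum_F\chi\Bigl(F;\frac c\nu\,a\,\bigl(\J_Y(t)-1+q-t\bigr)\Bigr).
\]
The term of a component of level $i\le m$ vanishes at the $i$th reduction, because $c|_F$ does. The regular components give $|W|$ copies of the corresponding sum for $Z$. Expanding at $q=0,\infty$ and differentiating in $t$ proves (ii) for $k\ge1$. The case $k=0$ follows from the string equation
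\[
\langle t,\dots,t\rangle^{S_n}=\langle1;t,\dots,t\rangle^{S_n}
-\Bigl\langle\frac{t(L)-t(1)}{L-1};t,\dots,t\Bigr\rangle^{S_{n-1}},
\]
which holds in both theories because $\Theta$ is pulled back under forgetful maps.

\smallskip\noindent\emph{Proof of (iii).}
By (i), the operations $\mathsf F$ and $\mathsf G$ of \eqref{product} preserve admissibility and commute with $\Phi_Q$. So does $\mathsf G^{-1}=\sum_j(1-\mathsf G)^j$, and hence so does $\star$. Extension by zero gives an admissible lift of any class on $Z^A$, which proves surjectivity.
\end{proof}

\subsection{Higher genus}

Recall that a type-I twisting is a product of classes $C(R\pi_*E)$, with $C$ multiplicative and invertible. None of them can make (C) true in all genera.

\begin{thm}\label{genusone}
If $G\ne T$, then \textup{(C)} fails in genus one and degree zero, for every $A$ and every type-I twisting.
\end{thm}

\begin{proof}
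Let $\mathcal H$ be the Hodge bundle. On $M_{1,1,0}=\overline{\mathcal M}_{1,1}\times M$, the virtual structure sheaf is $\Eu(\mathcal H^\vee\boxtimes T_M)$, and $R\pi_*E=(1-\mathcal H^\vee)\boxtimes E$. Insert $(1+L)(1-L^{-12})$. This is the pushforward of $\cO$ along a general point $\operatorname{Spec}\C\to\overline{\mathcal M}_{1,1}=\mathbb P(4,6)$. There $\mathcal H$ is trivial, so the twisting is $1$ and the invariant is the topological Euler characteristic of $M$. Thus (C) would give $\dim H^*(Y)=|W|\dim H^*(Z)$.

By Leray--Hirsch, $H^*(Y^\circ)=H^*(Z)\otimes_{H^*(BG)}H^*(BT)$. It has dimension $|W|\dim H^*(Z)$ and is generated by $H^*(BT)$, so $H^*(Y)\to H^*(Y^\circ)$ is surjective. The fibers $G/T$ are affine of positive dimension, so $Y^\circ\ne Y$, and the class of a point lies in the kernel. Hence $\dim H^*(Y)>|W|\dim H^*(Z)$.
\end{proof}

Monodromy is a further difficulty. The triangle of coordinate lines in $\Gr(2,3)$ is a fixed curve of genus one. Following it permutes the two weights of the tautological bundle, so it lifts to $Y^\circ/W$ but has no fixed lift to $Y^\circ$.

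Assume now only that the action is regular. Consider stable maps from nodal curves to $[Y/W]$, that is, \'etale $W$-covers with an equivariant map to $Y$. The fixed ones decompose into vertices and chains as before. Let $\mathcal Y_{g,n,d}$ be the union of the fixed components on which all vertices and all ends of chains lie over regular components.

By Lemma \ref{fixed}(iii), such a vertex is a stable map to $Z^A$, and every marking evaluates to $Z^A$. A chain is simply connected, so it is a point of $\cC_w(Y)/W$ with regular ends. Thus $\mathcal Y_{g,n,d}$ is proper. Define $\Theta$ on it as the product of the following factors:
\begin{itemize}
\item $\Eu(R\pi_*\cR)$ for each vertex;
\item the $W$-invariant class of Lemma \ref{serre} at $\xi=1$ for each chain;
\item $\Eu(\cR)^{-1}$ for each breaking node.
\end{itemize}
Wherever $R\pi_*\cR$ has no $A$-fixed part, this is simply $\Eu(R\pi_*\cR)$.

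\begin{thm}\label{allgenus}
Suppose that the action is regular. For all $g,k,n,d$ and all descendant insertions on $Z$,
\[
\langle a_1,\dots,a_k;t,\dots,t\rangle^{S_n}_{g,k+n,d;Z}
=\chi\Bigl(\mathcal Y_{g,k+n,d}/S_n;\ \frac{\cO^\vir\,\Theta}{\Eu(N^\vir)}
\prod_{i=1}^ka_i(L_i)\prod_{j=1}^nt(L_{k+j})\Bigr).
\]
\end{thm}

\begin{proof}
Localize the left side. Both sides become sums over graphs $\Gamma$ recording the vertices, the chains with their weights and degrees, and the markings. The locus of $\Gamma$ is a fiber product over $Z^A$ of vertex spaces and chain spaces, divided by $\operatorname{Aut}\Gamma$. The vertex spaces are the same on both sides. By \eqref{vertices}, so are the vertex factors and the node factors \eqref{node}.

The node factors, the insertions and the factors $1-L$ at unmarked ends involve a chain only through $\ev_0,\ev_\infty,L_0,L_\infty$. We may replace the node factors by the same Laurent polynomials on both sides. The contribution of $\Gamma$ then depends on a chain space only through the classes
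\[
(\ev_0\times\ev_\infty)_*\frac{\cO^\vir\,\Theta\,L_0^iL_\infty^j}{\Eu(N^\vir)}\in K(Z^A\times Z^A)\otimes\F.
\]
This remains true after dividing by $\operatorname{Aut}\Gamma$. An automorphism cannot reverse a chain, since $w\ne w^{-1}$. It may permute chains, but the pushforward of an external power, with its permutation action, is the external power of the pushforward.

The displayed classes agree on the two sides by Proposition \ref{chains}, together with the K\"unneth formula and Poincar\'e duality on $Z^A$.
\end{proof}

\section{Applications}

Consider a quiver with vertices $0,\dots,m$, unique source $0$, and arrows $i\to j$ only for $i<j$. Fix ranks $r_j$ with $r_0=1$. The \emph{quiver flag variety} \cite{Craw} is the tower of Grassmann bundles of rank-$r_j$ subbundles $\mathcal S_j\subset\bigoplus_{i\to j}\mathcal S_i$. It is a quotient of a vector space by $G=\prod_{j\ge1}GL_{r_j}$. Its abelian quotient is the tower in which each $\mathcal S_j$ is replaced by a direct sum of $r_j$ independently chosen line subbundles $P_{j,s}$.

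\begin{prop}
The torus $A$ which scales the arrows acts tamely. Hence Theorems \ref{main} and \ref{allgenus} hold for every quiver flag variety.
\end{prop}

\begin{proof}
Let $\Sigma_j$ be the set of roots of $GL_{r_j}$. By induction on $j$, the weight of $P_{j,s}$ at a fixed point is the product of the arrow weights along a path from $0$ to $j$. Distinct paths have distinct weights.

Let $F$ have level $i\le m$. For each $j<i$, the lines $P_{j,s}$ on $F$ correspond to distinct paths. So for each $j\le i$, the space containing the lines $P_{j,s}$ has distinct weights. Therefore $F$ maps to a single point of the $i$th stage of the tower. The bundles $L_\alpha$ with $\alpha\in\Sigma_i$ are pulled back from that stage, so they are trivial on $F$.
\end{proof}

Partial flag varieties in $\C^n$ come from $n$ arrows $0\to1$ and single arrows $j\to j+1$. Scaling the single arrows is absorbed by the center of $G$, so the diagonal torus of $GL_n$ already acts tamely. In all cases the nonequivariant invariants and ring of $Z$ are recovered by specializing the parameters of $A$ \emph{after} the limit in $\xi$.

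\section{Grassmannians}

Let $Z=\Gr(k,n)$ with $2\le k<n$. The unstable locus has codimension at least two, as \cite{HK} requires. Here $Y=(\mathbb P^{n-1})^k$, with tautological lines $P_i$, and $Y^\circ$ consists of the linearly independent $k$-tuples. We allow arbitrary weights, so that $c=\prod_{i\ne j}(1-\lambda_{ij}P_i/P_j)$. We use the small product, and a subscript $d$ denotes the coefficient of $Q^d$.

On a line in the $i$th factor, $P_j/P_i$ has degree $1$ and $P_i/P_j$ has no cohomology. If $u,u'$ are the $K$-theoretic Chern roots of the plane which it spans, then
\begin{equation}\label{line}
\Theta=\prod_{j\ne i}(1-\lambda_{ij}u/P_j)(1-\lambda_{ij}u'/P_j)
\prod_{\substack{j,l\ne i\\ j\ne l}}(1-\lambda_{jl}P_j/P_l).
\end{equation}

\subsection{The nonequivariant ring}

\begin{thm}\label{notorus}
Let $A$ be trivial. Put $h_i=1-P_i$, $a=\sum_{i<j}(h_ih_j)^{n-1}$ and $b=1-P_1\cdots P_k$. Then $\phi(a)=0$, but $(a\star b)_1|_{Y^\circ}$ does not tend to zero, however the weights $\lambda_{ij}$ tend to $1$. In particular, \textup{(R)} is false.
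\end{thm}

\begin{proof}
The class $(h_ih_j)^{n-1}$ is the structure sheaf of the locus $B_{ij}$ where the $i$th and $j$th coordinates equal one given point. This locus misses $Y^\circ$, so $\phi(a)=0$.

In degree one $R\pi_*b=1$. Since $Y_{0,3,1}$ is the universal curve over $Y_{0,2,1}$, this gives $\mathsf F_1(a,b)=\mathsf G_1(a)$. By \eqref{product},
\[
(a\star b)_1=\mathsf G_1(a)-\mathsf G_1(ab)=\mathsf G_1(aP_1\cdots P_k).
\]
We compute modulo classes of codimension at least $n$. By \eqref{line}, on lines in the $i$th factor the class $\Theta/c$ has rank
\[
\rho_i=\prod_{j\ne i}\frac{1-\lambda_{ij}}{1-\lambda_{ji}},\qquad\text{and}\qquad\prod_i\rho_i=1.
\]
Take such lines with one marking on $B_{ij}$. The other marking maps this family birationally onto the locus where the $j$th coordinate is the given point. Lines in a factor other than $i$ and $j$ stay inside $B_{ij}$, which has codimension $2n-2\ge n$. Hence
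\[
(a\star b)_1\equiv\sum_j\Bigl(\sum_{i\ne j}\rho_i\Bigr)h_j^{n-1}.
\]

The cohomology of $Y^\circ$ embeds in that of the complete flag variety. There the classes $c_1(P_j)^{n-1}$, $1\le j\le n$, are nonzero, are permuted by $S_n$, and sum to zero. They therefore span the standard representation, and any $k<n$ of them are independent. If $(a\star b)_1|_{Y^\circ}$ tended to zero, then so would every $\sum_{i\ne j}\rho_i$, and hence every $\rho_i$. This contradicts $\prod_i\rho_i=1$.
\end{proof}

Reducing modulo the augmentation ideal, the example also applies over the completed equivariant coefficient ring of \cite[\S1.1]{HK}.

\subsection{The localized equivariant ring}

Let $A$ be the diagonal torus, with characters $u_1,\dots,u_n$. Label fixed points of $Y$ by $k$-tuples of indices, and let $*$ stand for $(4,\dots,k+1)$, which is empty if $k=2$. Put
\[
o=(1,1,*),\qquad y_1=(2,1,*),\qquad y_2=(1,2,*),\qquad y=(3,1,*).
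\]
Among these only $o$ is singular. Let $a$ and $b$ be the indicator functions of the $W$-orbits of $o$ and $y_1$. Then $\phi(a)=0$ and $ab=0$.

\begin{thm}\label{withtorus}
Let the weights tend to $1$ so that $(1-\lambda_{12})/(1-\lambda_{21})$ has a finite limit $r$. There is a nonzero $\gamma\in\F$, independent of the weights, such that
\[
\lim\mathsf F_2(a,b)|_y=\gamma\,(1+r)\frac{u_3}{u_3-u_1},\qquad
\lim(a\star b)_2|_y=\gamma\,(1+r)\frac{u_1}{u_3-u_1}.
\]
For equal weights $r=1$, so \textup{(R)} and the genus-zero case of \textup{(C)} are false over $\F$.
\end{thm}

\begin{proof}
Put $f=\mathsf F_1(a,b)$. Since $ab=0$, equation \eqref{product} gives $(a\star b)_2=\mathsf F_2(a,b)-\mathsf G_1(f)$. Call a function a \emph{unit} if it has a finite nonzero limit. By \eqref{line}, the twisting classes of the fixed lines between our points are
\[
\Theta_{yo}=(1-\lambda_{12})\,\eta_0,\qquad
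\Theta_{oy_1}=(1-\lambda_{12})\,\eta_1,\qquad
\Theta_{oy_2}=(1-\lambda_{21})\,\eta_2,
\]
where the $\eta_i$ are units and $\lim\eta_1=\lim\eta_2$. The class $c|_o$ is $(1-\lambda_{12})(1-\lambda_{21})$ times a unit. The classes $\Theta_{yy_1}$, $c|_y$ and $c|_{y_1}$ are units. All fixed maps below are isolated smooth points of their moduli spaces and have no automorphisms. So their untwisted contributions are nonzero elements of $\F$.

The class $f$ is supported on the orbits of $o$ and $y_1$. Only the lines $oy_1$ and $oy_2$ contribute to $f|_o$, and their untwisted contributions agree by symmetry. Thus
\[
f|_o=\kappa\,\frac{\Theta_{oy_1}+\Theta_{oy_2}}{c|_o},\qquad\kappa\in\F^\times.
\]
Only the line $oy_1$ contributes to $f|_{y_1}$, so $f|_{y_1}\to0$.

The only points in the support of $f$ joined to $y$ by a line are $o$ and $y_1$. In $\mathsf G_1(f)|_y$, the term of $y_1$ tends to zero. The term of $o$ is
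\[
E=\kappa'\,\frac{\Theta_{yo}}{c|_y}\,f|_o,\qquad\kappa'\in\F^\times.
\]
By the formulas above, $E\to\gamma(1+r)$ with $\gamma\ne0$.

A fixed map contributing to $\mathsf F_2(a,b)|_y$ passes through $y$ and meets the orbits of $o$ and $y_1$. An irreducible invariant curve contains only two fixed points, so the image consists of two lines. There are four possibilities:
\[
y-o-y_1,\qquad y-o-y_2,\qquad o-y-y_1,\qquad y-y_1-o.
\]
In the last two, the twisting is a unit times $1-\lambda_{12}$ and tends to zero. In the first two, cut the line $yo$ from the contracted component at $o$. By \eqref{node}, together they contribute $E/(1-u_1/u_3)$. This proves the first formula, and subtracting $\lim E$ gives the second.

Finally, take equal weights and let $a'$ be the indicator function of the orbit of $y$. Then $\langle a',a,b\rangle^{tw}_{0,3,2}=|W|\,(c\,\mathsf F_2(a,b)/\nu)|_y$ has a nonzero limit, although $\phi(a)=0$.
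\end{proof}

\begin{rem}
Balanced weights have $r=-1$, in agreement with Theorem \ref{main}. Theorem \ref{withtorus} is also consistent with \cite[Theorem 4.1]{GY}, which says that certain values of the twisted $J$-function specialize to values of $\J_Z$. What fails for equal weights is the further assertion that the inputs correspond, as in \cite[Proposition 6.4]{HK}: it would force $\mathsf F_2(a,b)|_y\to0$. The Whitney presentation of $QK_A(\Gr(k,n))$ is unaffected, since it has an independent proof \cite{GMSZ}.
\end{rem}

\end{document}
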